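\documentclass[11pt,fleqn]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[round]{natbib}
\usepackage{fullpage}
\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\1{\mathbf{1}}
\DeclareMathOperator{\var}{var}
\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}

\begin{document}
\title{A short proof of stationarity and ergodicity\\ for categorical time series with covariates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Truquet showed that a categorical autoregression of infinite order, driven by a stationary and ergodic covariate process, has a unique solution, and that this solution is stationary and ergodic. We give a short proof of his theorem, without coupled processes, renewal theory or mixing estimates. A one-step inequality for the variations of a function gives existence and uniqueness. Stationarity and ergodicity then follow from uniqueness. The same proof works when the memory of the model is controlled only on average over the covariates.
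\end{abstract}

\section{Introduction}

Recession indicators \citep{kauppi} and directions of price changes \citep{rydberg} are typical examples of time series with finitely many states. Models for such data usually combine a feedback mechanism, which creates a dependence on the whole past, with external regressors. Writing $x_t^-=(x_t,x_{t-1},\ldots)$, a general specification is
\begin{equation}\label{spec}
\P\left(Y_t=w\mid Y_{t-1}^-,X\right)=q\left(w\mid Y_{t-1}^-,X_t^-\right)\quad\mbox{a.s.},\qquad w\in E,\ t\in\Z.
\end{equation}
Here the response $Y_t$ belongs to a finite set $E$ and the covariates $X=(X_t)_{t\in\Z}$ are $\R^d$-valued. Conditioning on the entire path $X$ expresses strict exogeneity in the sense of \citet{Chamb}. Once this path is fixed, $Y$ is a non-homogeneous chain with complete connections. Classical references on these chains are \citet{DF}, \citet{Harris} and \citet{Ios}.

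The basic result on (\ref{spec}) is Theorem 1 of \citet{T}.\footnote{Statements and assumptions from that paper are numbered as in its arXiv version of July 2019.} It gives a unique solution, stationary and ergodic, when the influence of the remote past on $q$ is summable in total variation. The original proof has several stages. Following \citet{Bres}, two chains with different pasts are maximally coupled, and the length of their agreement is compared with an auxiliary Markov chain on the integers. A renewal argument shows that the return probabilities of this Markov chain are summable. The solution is then built from limits of finite-dimensional distributions, and (\ref{spec}) is checked through a finite-memory approximation. Finally, ergodicity is deduced from a conditional mixing estimate by the method of \citet{Kif}.

We do not know of another proof of this theorem. It is quoted in the later study of strong mixing by \citet{T2}. The results on categorical models with covariates in \citet{FT} and \citet{DT} concern finitely many lags. \citet{DNT} treat models driven by a contracting latent recursion, again by coupling. The uniqueness result of \citet{FM} for summable variations requires transition probabilities bounded away from zero, which already fails for a logistic model with an unbounded regressor.

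The proof given here needs a single estimate, inequality (\ref{step}) below. It implies that the oscillation of the backward iterates of a continuous function decreases to a limit $\delta$ with $\delta\leq(1-c)\delta$ for some $c>0$. The iterates therefore converge to a constant, and no rate has to be computed. These constants define a solution and determine the law of any solution. Shifting a solution, or conditioning it on an invariant event, produces another solution, so uniqueness gives stationarity and ergodicity. Besides elementary measure theory, we only use the Riesz representation theorem, Kolmogorov's extension theorem and Birkhoff's ergodic theorem.

The ideas behind these steps are old. Following the maximum and the minimum of successive averages is Markov's argument for finite chains, and it has been used for infinite memory since \citet{DF}. Uniform convergence of transfer operators is the approach of \citet{Keane} and \citet{Walters} to $g$-measures. For non-homogeneous versions, see \citet{BD}, \citet{FP} and \citet{DS}. Inequality (\ref{step}) is the analytic form of one step of the coupling of \citet{Bres}, which is the closest earlier argument. Deducing ergodicity from uniqueness is also a standard device; see \citet{FM} for chains without covariates. Our contribution is to arrange these ideas into a short and complete proof, which also removes a uniformity assumption that \citet{T} could not relax. His coupling has further, quantitative consequences (a perturbation bound and bounds on dependence coefficients), which are not part of the theorem and are not considered here.

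Section \ref{2} contains the convergence lemma for deterministic kernels. The theorem is stated and proved in Section \ref{3}. Section \ref{4}, which is not needed for that proof, gives the extension and an example.

\section{Loss of memory for chains with complete connections}\label{2}

Let $\N=\{0,1,\ldots\}$. For $w\in E$ and $z\in E^{\N}$, put $wz=(w,z_0,z_1,\ldots)$. The relation $z\stackrel{m}{=}z'$ means that $z$ and $z'$ share their first $m$ coordinates; it always holds for $m=0$. The variations of a bounded function $f:E^{\N}\to\R$ are
$$\var_m f=\sup\left\{f(z)-f(z'): z\stackrel{m}{=}z'\right\},\qquad m\in\N.$$
They are non-increasing in $m$, and $\var_0f=\sup f-\inf f$. The bounded functions with $\var_mf\to0$ form the space $\mathcal{C}$ of continuous functions on the compact set $E^{\N}$. For probability distributions $p,p'$ on $E$, we use the total variation distance
$$d_{TV}(p,p')=\sum_{w\in E}(p-p')^+(w)=\sum_{w\in E}(p'-p)^+(w)=1-\sum_{w\in E}(p\wedge p')(w).$$

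Given probability kernels $(q_t)_{t\in\Z}$ from $E^{\N}$ to $E$, define
$$P_tf(z)=\sum_{w\in E}q_t(w\mid z)f(wz),\qquad b_{t,m}=\sup_{z\stackrel{m}{=}z'}d_{TV}\left(q_t(\cdot\mid z),q_t(\cdot\mid z')\right).$$
We work under two conditions.
\begin{description}
\item[A1] For each $t\in\Z$, $b_{t,m}\to0$ as $m\to\infty$.
\item[A2] The products $c_s=\prod_{m\geq0}(1-b_{s+1+m,m})$ satisfy $c:=\limsup_{s\to-\infty}c_s>0$.
\end{description}

\begin{lem}\label{forget}
Under {\bf A1-A2}, each $P_t$ maps $\mathcal{C}$ into itself. For $t\in\Z$ and $f\in\mathcal{C}$, the functions $P_{s+1}\cdots P_tf$ converge uniformly to a constant $\pi_t(f)$ as $s\to-\infty$.
\end{lem}

\paragraph{Proof of Lemma \ref{forget}}
Take $z\stackrel{m}{=}z'$ and set $p=q_t(\cdot\mid z)$, $p'=q_t(\cdot\mid z')$ and $a=d_{TV}(p,p')$. Then
\begin{align*}
P_tf(z)-P_tf(z')&=\sum_w(p\wedge p')(w)\left[f(wz)-f(wz')\right]\\
&\qquad+\sum_w(p-p')^+(w)f(wz)-\sum_w(p'-p)^+(w)f(wz')\\
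&\leq(1-a)\var_{m+1}f+a\sup f-a\inf f.
\end{align*}
Since $a\leq b_{t,m}$ and $\var_{m+1}f\leq\var_0f$, this gives
\begin{equation}\label{step}
\var_mP_tf\leq(1-b_{t,m})\var_{m+1}f+b_{t,m}\var_0f.
\end{equation}
In particular, $P_tf\in\mathcal{C}$ by {\bf A1}.

Put $f_t=f$ and $f_{s-1}=P_sf_s$ for $s\leq t$. The values of $f_{s-1}$ are averages of values of $f_s$, so the intervals $[\inf f_s,\sup f_s]$ are nested. Their lengths $\delta_s=\var_0f_s$ decrease to some $\delta\geq0$ as $s\to-\infty$, and it suffices to show that $\delta=0$.

Fix $r\leq t$. For $u\leq r$ we have $\delta_u\leq\delta_r$, so (\ref{step}) yields
$$\delta_r-\var_mf_{u-1}\geq(1-b_{u,m})\left(\delta_r-\var_{m+1}f_u\right).$$
For $s<r$, apply this with $(u,m)=(s+1,0),(s+2,1),\ldots,(r,r-s-1)$. As $\var_{r-s}f_r\leq\delta_r$, we obtain
$$\delta_r-\delta_s\geq c_s\left(\delta_r-\var_{r-s}f_r\right).$$
Let $s\to-\infty$. Because $f_r\in\mathcal{C}$, we have $\var_{r-s}f_r\to0$, and hence $\delta\leq(1-c)\delta_r$. Now let $r\to-\infty$. We get $\delta\leq(1-c)\delta$, so $\delta=0$ by {\bf A2}. $\square$

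\section{Stationarity and ergodicity with covariates}\label{3}

Let $q$ be a probability kernel from $E^{\N}\times(\R^d)^{\N}$ to $E$. Denote by $\mu$ the law of the covariate process, and fix a measurable set $\mathcal{D}\subset(\R^d)^{\Z}$ with $\mu(\mathcal{D})=1$. Only the values of $q$ along paths in $\mathcal{D}$ matter. A \emph{solution} is a pair $(Y,X)$, defined on any probability space, which satisfies (\ref{spec}) and in which $X$ has law $\mu$. The assumptions are those of \citet{T}.

\begin{description}
\item[S1] The law $\mu$ is invariant and ergodic for the shift.
\item[S2] The coefficients
$$b_m=\sup\left\{d_{TV}\left(q(\cdot\mid z,x_t^-),q(\cdot\mid z',x_t^-)\right): x\in\mathcal{D},\ t\in\Z,\ z\stackrel{m}{=}z'\right\}$$
satisfy $b_0<1$ and $\sum_{m\geq0}b_m<\infty$.
\end{description}

\begin{theo}[\citealp{T}]\label{main}
Suppose {\bf S1-S2}.
\begin{enumerate}
\item A solution exists, and all solutions have the same law. For $t\in\Z$ and $h:E^{\N}\to\R$ bounded and measurable,
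\begin{equation}\label{causal}
\E\left[h(Y_t^-)\mid X\right]=\E\left[h(Y_t^-)\mid X_t^-\right]\quad\mbox{a.s.}
\end{equation}
\item The process $\left((Y_t,X_t)\right)_{t\in\Z}$ is stationary and ergodic.
\end{enumerate}
\end{theo}

\paragraph{Notes}
\begin{enumerate}
\item Uniqueness holds among all solutions, without assuming that they are stationary.
\item In \citet{T}, $q$ is positive, and the statement also lists a Lipschitz condition {\bf S3} with respect to the covariates. Neither is needed here.
\end{enumerate}

\paragraph{Proof of Theorem \ref{main}}
For $x\in\mathcal{D}$, the kernels $q_t^x=q(\cdot\mid\cdot,x_t^-)$ satisfy {\bf A1-A2}, because $b_{t,m}\leq b_m\leq b_0<1$ and $c_s\geq\prod_{m\geq 0}(1-b_m)>0$. This is the only use of {\bf S2}. Write $P_t^x$ and $\pi_t^x$ for the operators and the limits in Lemma \ref{forget}.

\begin{enumerate}
\item \emph{Existence.}
The functional $\pi_t^x$ is linear and positive on $\mathcal{C}$, with $\pi_t^x(1)=1$. By the Riesz theorem, it is a probability measure on $E^{\N}$. Its definition as a limit gives
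$$\pi_t^x(f)=\pi_{t-1}^x\left(P_t^xf\right),\qquad f\in\mathcal{C}.$$
In other words, if $Z$ has law $\pi_{t-1}^x$ and $W$ has conditional law $q_t^x(\cdot\mid Z)$, then $WZ$ has law $\pi_t^x$. Deleting the first coordinate thus maps $\pi_t^x$ to $\pi_{t-1}^x$. Kolmogorov's theorem provides a probability measure $\nu_x$ on $E^{\Z}$ under which $y_t^-$ has law $\pi_t^x$ for every $t$. Under $\nu_x$, the conditional law of $y_t$ given $y_{t-1}^-$ is then $q_t^x(\cdot\mid y_{t-1}^-)$.

For fixed $z$ and $f\in\mathcal{C}$, the number $P_{s+1}^x\cdots P_t^xf(z)$ is a finite sum of products of measurable functions of $x_t^-$. Its limit $\pi_t^x(f)$ is therefore a measurable function of $x_t^-$ on $\mathcal{D}$. Since $\mathcal{C}$ contains the indicators of cylinders, the monotone class theorem extends this to all bounded measurable $f$, and shows that $x\mapsto\nu_x(A)$ is measurable for every measurable $A$. The coordinates under $\nu_x(dy)\mu(dx)$ form a solution.

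\item \emph{Uniqueness.}
Let $(Y,X)$ be any solution and let $f\in\mathcal{C}$. Applying (\ref{spec}) at times $t,t-1,\ldots,s+1$, we get
$$\E\left[f(Y_t^-)\mid X\right]=\E\left[P_{s+1}^X\cdots P_t^Xf(Y_s^-)\mid X\right].$$
By Lemma \ref{forget} and dominated convergence, the right-hand side tends a.s.\ to $\pi_t^X(f)$ as $s\to-\infty$. Taking for $f$ the indicators of the countably many cylinders, we see that $\pi_t^X$ is the conditional law of $Y_t^-$ given $X$, for every $t$. This determines the law of $(Y,X)$. It also proves (\ref{causal}), since $\pi_t^X(h)$ is a function of $X_t^-$.

\item \emph{Stationarity.}
The shifted process $\left((Y_{t+1},X_{t+1})\right)_{t\in\Z}$ satisfies (\ref{spec}), and its covariates have law $\mu$. It is a solution, so it has the law of $(Y,X)$.

\item \emph{Ergodicity.}
Work on the canonical space of $(Y,X)$ and let $\theta$ denote the shift. Let $A$ be an invariant event with $\P(A)>0$. The measure $\P'=\P(\cdot\mid A)$ is shift-invariant. We check that $(Y,X)$ is a solution under $\P'$.

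For a measurable set $B$, Birkhoff's theorem and {\bf S1} give $n^{-1}\sum_{k=1}^n\1_B(\theta^kX)\to\mu(B)$ a.s.\ under $\P$, hence also under $\P'$. Integrating with respect to $\P'$ gives $\P'(X\in B)=\mu(B)$.

Next, fix $t$. For $\varepsilon>0$, choose an event $A'$ depending on finitely many coordinates with $\P(A\triangle A')<\varepsilon$. By invariance, every shift of $A'$ satisfies the same bound, and some shift depends only on times before $t$. So $\1_A$ is an $L^1$ limit of $\sigma(Y_{t-1}^-,X)$-measurable variables, and $A$ belongs to this $\sigma$-field up to a null set. Conditioning on such an event does not change conditional probabilities given $(Y_{t-1}^-,X)$. Thus (\ref{spec}) holds under $\P'$.

Uniqueness gives $\P'=\P$, and so $\P(A)=\P'(A)=1$. $\square$
\end{enumerate}

\section{An extension and an example}\label{4}

Assumption {\bf S2} takes a supremum over the covariate paths. \citet{T} leaves open whether this can be avoided, and observes that it generally rules out unbounded interactions between covariates and lagged responses. Non-uniform conditions are known for finitely many lags \citep{FT} and for observation-driven models \citep{DNT}. For the general model (\ref{spec}), the following condition is enough. It reduces to {\bf S2} when the functions $\beta_m$ are constant.

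\begin{description}
\item[S2$'$] There are measurable functions $\beta_m:(\R^d)^{\N}\to[0,1)$ with $\sum_{m\geq0}\E\beta_m(X_0^-)<\infty$ and
$$d_{TV}\left(q(\cdot\mid z,x_t^-),q(\cdot\mid z',x_t^-)\right)\leq\beta_m(x_t^-),\qquad x\in\mathcal{D},\ t\in\Z,\ z\stackrel{m}{=}z'.$$
\end{description}

\begin{prop}\label{ext}
The conclusions of Theorem \ref{main} hold under {\bf S1} and {\bf S2$'$}.
\end{prop}

\paragraph{Proof of Proposition \ref{ext}}
It suffices to check {\bf A1-A2} for $\mu$-almost every $x$, since the previous proof then applies after removing a null set from $\mathcal{D}$. By stationarity, the series $\sum_m\beta_m(X_t^-)$ and $\sum_m\beta_m(X_{s+1+m}^-)$ have finite expectation, so a.s.\ they converge for all $s$ and $t$. The first gives {\bf A1}. The second shows that the products
$$C_s=\prod_{m\geq0}\left(1-\beta_m(X_{s+1+m}^-)\right)$$
are a.s.\ positive. They are identically distributed, so by Fatou's lemma
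$$\P\Big(\limsup_{s\to-\infty}C_s<\varepsilon\Big)\leq\liminf_{s\to-\infty}\P(C_s<\varepsilon)=\P(C_0<\varepsilon).$$
The last term tends to $0$ with $\varepsilon$. Since $c_s\geq C_s$, this proves {\bf A2}. $\square$

\paragraph{Example}
Let $E=\{0,1\}$ and let $F:\R\to(0,1)$ be an $L$-Lipschitz distribution function, for instance the logistic or the Gaussian one. Consider
$$\P\left(Y_t=1\mid Y_{t-1}^-,X\right)=F\Big(\gamma'X_t+\sum_{j\geq1}\left(a_j+\eta_j'X_t\right)Y_{t-j}\Big),$$
with $a_j\in\R$ and $\gamma,\eta_j\in\R^d$. Suppose {\bf S1}, $\E|X_0|<\infty$ and $\sum_jj\left(|a_j|+|\eta_j|\right)<\infty$. With $R_m(v)=\sum_{j>m}|a_j+\eta_j'v|$, the functions
$$\beta_m(x_0^-)=\min\left\{LR_m(x_0),\ F\left(\gamma'x_0+R_0(x_0)\right)\right\}$$
are smaller than $1$ and bound the total variation distances in {\bf S2$'$}. Moreover,
$$\sum_{m\geq0}\E\beta_m(X_0^-)\leq L\sum_{j\geq1}j\,\E\left|a_j+\eta_j'X_0\right|<\infty.$$
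The model therefore has a unique solution, which is stationary and ergodic. Assumption {\bf S2} can fail in this family. For $d=1$ and success probability $F\left(X_t(2Y_{t-1}-1)\right)$, we have $b_0=1$ whenever $X_0$ is not essentially bounded.

\end{document}
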